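# Collective Transport with Slow Stress Transfer: An Exact Law of Motion in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic manifold driven through random pins is studied when the stresses between its segments arrive with delays. We prove that if the mean delay is long, the pins act on large scales exactly as a dry friction equal to the quasistatic critical force $F_c$. The linear velocity law of mean field theory then holds in every dimension, with its amplitude and at arbitrary disorder strength. For crack fronts and faults with sound travel delays, this establishes the predicted exponent $\beta=1$ in a corrected form. The infinite system has zero asymptotic velocity and advances as $(F-F_c)\,t/\log t$. With an interaction cutoff $R$, the velocity is asymptotically proportional to $(F-F_c)/\log R$. The relaxation of long wavelength corrugations is also obtained exactly.

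## I. Introduction

A crack front, a contact line and a domain wall all stay pinned under a small driving force and move under a large one. How fast do they move? Fisher's lectures [1] answer this question exactly for a model in which every segment is coupled equally to all the others, with a delay $t_d$. In units of the total stiffness,

$$\bar v=(F-F_c)/t_d . \tag{1}$$

In finite dimensions much less is known. Below the upper critical dimension, the exponent in $\bar v\sim(F-F_c)^\beta$ is available from renormalization group expansions [2,3] and from numerics. Rigorous work has established pinning at small force, also for long range elasticity [4,5], and conditions for ballistic motion [6–8]. These results do not determine a velocity–force relation.

One exact value has been predicted. Ramanathan and Fisher [9] considered a crack front whose $1/r^2$ stresses are delayed by the sound travel time. They argued that the delays leave $F_c$ unchanged but give $z=1$ and hence $\beta=1$, and they found numerical support for this; see also Sec. VII C of [1]. Their work is the closest to ours.

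Here we take Fisher's model of pins, put it on $\mathbb Z^d$ with a general delayed kernel, and derive its law of motion. The error is controlled by the inverse of the mean delay, so it vanishes for precisely the kernels proposed for cracks and faults. Neither weak disorder nor high dimension is needed. As far as we know, this is the first exact law of motion above threshold for a finite dimensional manifold with short range, non-periodic pinning.

Several ingredients are standard: Middleton's no-passing rule [10], the statistical tilt symmetry [1,2], driving by a weak spring [11], Herbst's entropy argument [12], and the Wiener–Hopf decomposition of a random walk [13]. The result is stated in Sec. II, proved in Secs. III–V, and applied in Sec. VI.

## II. Manifolds with Delayed Stresses

Each site $x\in\mathbb Z^d$, $d\ge1$, carries a *column* of pins $\Pi_x\subset\mathbb R$. The columns are independent copies of a stationary point process with finite density $\lambda$. We choose units in which the yield strength and the total stiffness are one, and assume strong pinning: all gaps between pins are at most one. No independence within a column is required.

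Under a pulling force $\phi$, a segment sits at the first pin that can hold it,

$$S_x(\phi)=\min\{p\in\Pi_x:\ p\ge\phi-1\},\qquad \phi-1\le S_x(\phi)\le\phi . \tag{2}$$

This function is nondecreasing and left continuous.

Stress is transferred over a distance $y\ne0$ with an integer delay $s\ge1$ by a kernel $J(y,s)=J(-y,s)\ge0$. We assume

$$\sum J(y,s)=1,\qquad \sum J(y,s)\,(|y|^\gamma+s^\gamma)\le M \tag{3}$$

for some $\gamma\in(0,1]$. The mean delay may be infinite. Write $(Ju)_x(t)=\sum J(y,s)u_{x+y}(t-s)$, and let $\bar J(y)=\sum_sJ(y,s)$ be the static kernel.

The manifold is flat, $u=0$, for $t\le0$. Forces $0\le F_x\le F_0$ are then switched on, where $F_0\ge 2$ is fixed, and

$$u_x(t)=\max\{0,\ S_x(F_x+(Ju)_x(t))\},\qquad t\ge1. \tag{4}$$

This is the time-delayed adiabatic dynamics of [1]. Its solution is nondecreasing in $t$ and in $F$.

The critical force is defined quasistatically. Detach the longest springs of $\bar J$, of total stiffness $\mu$, and fasten them to a rigid plate. Let the plate advance adiabatically and record the mean pinning force. We show in Sec. IV that this force has a limit $F_c$ as $\mu\to0$. The limit depends only on $\bar J$ and the law of the pins.

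We compare Eq. (4) with the linear problem in which the pins are replaced by a constant friction $F_c$:

$$V=f+JV\quad(t\ge1),\qquad V=0\quad(t\le0),\qquad f_x=F_x-F_c . \tag{5}$$

Let $U(t)$ be the solution for $f\equiv1$. If $(X_n,T_n)$ is the random walk with step distribution $J$, then

$$V_x(t)=\sum_{n\ge0}\langle f_{x+X_n}\mathbf 1_{T_n<t}\rangle,\qquad U(t)=\sum_{n\ge0}{\rm Prob}(T_n<t). \tag{6}$$

Thus $U$ is the renewal function of the delays. The *effective friction coefficient* at time $t$ is

$$\eta=t/U(t).$$

It tends to the mean delay as $t\to\infty$, and $1\le\eta\le t$. Wald's identity, applied to delays truncated at $t$, together with Eq. (3), gives

$$\eta\le\langle\min(T_1,t)\rangle\le2\eta,\qquad U(t)\ge t^\gamma/M. \tag{7}$$

Throughout, constants and the meaning of "small" depend only on $d,\gamma,M,\lambda,F_0$.

**Theorem.** *There are constants $\kappa,C_1,C>0$ with the following properties.*

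*(i) Let $t\ge2$. Suppose that $F_x\ge F_c+C_1\eta^{-\kappa}$ and $|F_x-F_y|\le|x-y|/\eta$ for all $x,y$. Then, for each $x$, with probability at least $1-Ct^{-2}$,*

$$|u_x(t)-V_x(t)|\le C\left[\eta^{-\kappa}U(t)+U(\lceil\eta^{-\kappa}t\rceil)\right]. \tag{8}$$

*(ii) For a uniform force, Eq. (8) holds for every $F\in[0,F_0]$, with $V=(F-F_c)_+U(t)$.*

*(iii) For a uniform force $F<F_c$, almost surely $u_x(t)\le(\log t)^{11}$ for all large $t$.*

The idea is simple. Long delays make the motion slow, and a slowly moving manifold should feel the mean pinning force $F_c$. The difficulty is that this must hold uniformly in the stiffness of whatever restrains the manifold. Indeed, the only restraint in Eq. (4) comes from stresses that have not yet arrived, and it weakens without limit. We therefore first study a manifold held by a weak tether.

## III. The Tethered Manifold

A *$\mu$-kernel* is a kernel $Q(y,s)=Q(-y,s)\ge0$, with $y\neq0$ and $s\ge1$, that has total weight $1-\mu$ and is supported on

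$$|y|,\,s\le\ell=\mu^{-2/\gamma}.$$

We always take $\mu$ small. Put $L=1-\bar Q$, where $\bar Q(y)=\sum_sQ(y,s)$.

Given a reference trajectory $W_x(t)$, $t\in\mathbb Z$, and a bounded static force $h$, consider

$$Y_x(t)=S_x\big(h_x+W_x(t)+(QZ)_x(t)\big),\qquad Z=Y-W. \tag{9}$$

Iterate this equation, starting from $Z=-(1+\|h\|_\infty)/\mu$. By Eq. (2) the iterates increase and stay bounded, and by left continuity they converge to a solution $Z^h$.

Every bounded supersolution lies above the starting value, as one sees by taking an infimum in Eq. (9). Hence $Z^h$ is the *least bounded supersolution*. In particular it is nondecreasing in $h$ and in the functions $S_x$.

For $h=0$ we omit the superscript. Then $-1/\mu\le Z\le0$, and the mean pinning force is

$$a_x(t)=-\mu\langle Z_x(t)\rangle\in[0,1].$$

Adding a time independent function to $W$ merely translates the columns, so it does not change the law of $Z$. If $W$ itself is independent of time, $a_x(t)$ equals a number $F_s(\bar Q)$. This is the quasistatic pinning force described in Sec. II.

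For bounded $g$, define $S^g_x(\phi)=S_x(\phi+g_x)-g_x$. Substitution into Eq. (9) gives the tilt symmetry

$$Z^{h+Lg}[S]=Z^h[S^g]+g. \tag{10}$$

The families $S^g$ and $S$ have the same law. This remains true after conditioning on any columns on which $g$ vanishes, and that observation controls the fluctuations.

**Lemma 1.** *For every $\mu$-kernel, every $W$, and $0<r\le1$,*

$${\rm Prob}\big(|\mu Z_x(t)+a_x(t)|>r\big)\le2\exp\left(-\frac{r^2}{96\sqrt\mu}\right). \tag{11}$$

*Proof.* Take the point to be $(0,0)$ and define the threshold force

$$\Phi^h=\inf\{b\in\mathbb R:\ Z_0^{h+b}(0)>0\}.$$

It is bounded and nonincreasing in $h$, and $\Phi^{h+b}=\Phi^h-b$. By Eq. (10) with constant $g$, it has the law of $-\mu Z^h_0(0)$.

Write $\Phi=\Phi^0$, and let $\Phi^\pm$ be the threshold for a force $\pm1$ applied at the single site $x$. Equation (10) with $g=\pm L^{-1}\mathbf 1_x$ shows that

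$$\Phi^\pm\ \text{has the law of}\ \Phi\mp\omega_x,\qquad \omega_x=\mu L^{-1}(0,x),\qquad \sum_x\omega_x=1. \tag{12}$$

We need a conditional version of this. Order $\mathbb Z^d$ lexicographically, and consider the walk with steps $\bar Q$, killed with probability $\mu$ at each step. Let $\pi_\ge$ be the probability that it never falls below its starting point, and $\pi_>$ the probability that all its later positions are strictly above that point.

Split the path at the last visit to its minimum. By reversal and symmetry, the first piece has total weight $\pi_\ge/\mu$. The second has weight $\pi_>$. Hence $\pi_\ge\pi_>=\mu$, and so $\pi_\ge\ge\sqrt\mu$.

Let $\psi_y$ be $4/\sqrt\mu$ times the probability that the walk from $y$ is killed before it enters $\{z\preceq x\}$. Put $\omega=4\sqrt\mu$. Then:

- for $y\succ x$, we have $\psi_y\ge4$ and $(L\psi)_y=\omega$;
- for $y\preceq x$, we have $\psi_y=0$ and $(L\psi)_y\le0$;
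- at $x$ itself, $(L\psi)_x\le-4(1-\mu)/2\le-1$.

Thus $\mathbf 1_x+L\psi\le\omega$ everywhere. Since $\psi\ge0$, Eq. (10) gives

$$\Phi^+[S]\ge\Phi[S^{-\psi}]-\omega,\qquad \Phi^-[S]\le\Phi[S^{\psi}]+\omega . \tag{13}$$

These shifts leave all columns preceding $x$ untouched. Comparing with Eq. (12), we also get $\omega_x\le\omega$.

Now reveal the columns of a finite box in increasing order. Fix $|\theta|\le1/\omega$, and let $H_k$ be the conditional mean of $e^{\theta\Phi}$ given the first $k$ columns. If the $k$th site is $x$, let $H^\pm$ be the conditional means of $e^{\theta\Phi^\pm}$ given the first $k-1$ columns.

By Eq. (2), any two columns satisfy $S'_x(\phi-1)\le S_x(\phi)\le S'_x(\phi+1)$. Resampling column $x$ therefore shows that $H_k$ and $H_{k-1}$ both lie between $H^+$ and $H^-$. Equations (13) and (12), respectively, then give

$$|H_k/H_{k-1}-1|\le e^{|\theta|\omega}-1\le2|\theta|\omega,$$

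$$\langle|H_k-H_{k-1}|\rangle\le2\sinh(|\theta|\omega_x)\langle e^{\theta\Phi}\rangle\le3|\theta|\omega_x\langle e^{\theta\Phi}\rangle .$$

Using $z\log z\le(z-1)+(z-1)^2$, we obtain

$$\langle H_n\log H_n\rangle-H_0\log H_0=\sum_k\Big\langle H_k\log\frac{H_k}{H_{k-1}}\Big\rangle\le\sum_k\Big\langle\frac{(H_k-H_{k-1})^2}{H_{k-1}}\Big\rangle\le6\omega\theta^2\langle e^{\theta\Phi}\rangle .$$

Let the box increase to $\mathbb Z^d$. For $\chi(\theta)=\log\langle e^{\theta\Phi}\rangle$, the last inequality becomes $\theta\chi'-\chi\le6\omega\theta^2$. Integration gives $\chi(\theta)\le\theta\langle\Phi\rangle+6\omega\theta^2$. The exponential Markov inequality with $\theta=\pm r/(12\omega)$ yields Eq. (11). ∎

We will use $r$ of order $\mu^{1/5}$. The bound (11) then survives a sum over any number of space-time points that is polynomial in $1/\mu$. It does not involve the speed of $W$.

## IV. Slow Motion and the Critical Force

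At fixed $\mu$, sufficiently slow motion is quasistatic. Put

$$N=(d+1)(2+2/\gamma)+2,\qquad v_x(t)=W_x(t)-W_x(t-1).$$

From now on, $W$ is bounded in $x$ at each time.

**Lemma 2.** *If $0\le v\le\mu^N$ and $Lv(t)\ge0$ for all $t$, then $|a_x(t)-F_s(\bar Q)|\le3\mu$.*

*Proof.* Write $F_s=F_s(\bar Q)$. For each $t$, let $\hat Y(t)$ be the least bounded solution of the static equation

$$\hat Y=S(\mu+LW(t)+\bar Q\hat Y).$$

It is nondecreasing in $t$, because $LW(t)$ is. Also $W-QW\le LW+\mu^N\ell\le LW+\mu$. Thus $\hat Y-W$ is a bounded supersolution of Eq. (9). Its mean is $1-F_s/\mu$ by Eq. (10), and therefore $a\ge F_s-\mu$.

For the other bound, take the point $(0,0)$ and translate the columns so that $W_x(0)=0$ for all $x$. Let $\Lambda$ be the ball of radius $\ell\mu^{-2}$, and put $n=\lceil\lambda|\Lambda|\mu^{-2}\rceil$. Our choice of $N$ gives $n\ell\mu^N\le\mu$. Hence, for $-n\ell\le t\le0$,

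$$W-QW\ge-\mu,\qquad Y\ge-1-1/\mu .$$

Start from $m^0=-1-1/\mu$ and iterate $m^{k+1}=S(-\mu+\bar Qm^k)$ inside $\Lambda$, keeping the outside fixed. By induction, $Y(t)\ge m^k$ for $-(n-k)\ell\le t\le0$.

The iterates increase, remain at most $-1$, and converge to the least solution $m^\infty$ of this boundary value problem. Until they stop, each step uses a new pin in $\Lambda\times[-1-1/\mu,-1]$. The number of these pins exceeds $n$ with probability at most $\mu$. Thus

$$\langle Y_0(0)\rangle\ge\langle m_0^\infty\rangle-1 .$$

Now raise the boundary value to $-1$. By the substitution in Eq. (10), the mean of the least solution rises by the function $g$ with $Lg=0$ in $\Lambda$ and $g=1/\mu$ outside. At the origin, $g_0\le\mu^{-1}(1-\mu)^{1/\mu^2}\le1$.

The raised solution is a supersolution of the infinite static problem with $W\equiv-1$. Its mean is therefore at least $-1-F_s/\mu$. Altogether $\langle Y_0(0)\rangle\ge-F_s/\mu-3$. ∎

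The speed limit in Lemma 2 shrinks as $\mu\to0$. The next lemma removes this restriction by weakening the tether one step at a time, at nearly unchanged speed.

**Lemma 3.** *Let $Q'\le Q$ be a $\mu'$-kernel and a $\mu$-kernel, with $\mu\le\mu'\le2\mu$. Put $\sigma=\mu^{N+3}$, and let $F_*,\delta\in[0,1]$. Suppose that, for $Q'$ and both trajectories $W\pm\sigma t$, the mean pinning force is within $\delta$ of $F_*$ at all points. Then, for $Q$ and $W$, it is within $\delta+2\mu^{1/5}$ of $F_*$ at all points.*

*Proof.* Work at $(0,0)$. Put $\delta'=\delta+\mu^{1/5}$ and $T=\lceil3/(\mu\sigma)\rceil$. Let $Y'=W'+Z'$ be the solution for $Q'$ with

$$W'=W+b-\sigma t,\qquad \mu b=\sigma\ell-\frac{\mu'-\mu}{\mu'}(F_*-\delta').$$

Since $|\mu b|\le2$, we have $Y\le W\le Y'$ for $t\le-T$.

By Lemma 1, except on an event of probability at most $\mu$,

$$|\mu'Z'+F_*|\le\delta'\qquad\text{for } |x|\le(T+1)\ell,\quad -T-\ell\le t\le0. \tag{14}$$

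Compare the pulling force that $Y'$ actually feels with the one it would feel in the equation for $Y$. For $t\le0$ in the backward cone of the origin, the difference is

$$[W'+Q'Z']-[W+Q(Y'-W)]=\mu b-\mu\sigma t-\sigma\sum Q(y,s)s-(Q-Q')Z'\ \ge0,$$

by Eq. (14) and the choice of $b$. All delays are at least one, so induction in time gives $Y\le Y'$ in this cone. In particular,

$$\mu Z_0(0)\le\mu b-\frac{\mu}{\mu'}(F_*-\delta')=\sigma\ell-F_*+\delta'.$$

On the exceptional event we use $Z\le0$. Since $\sigma\ell\le\mu$, it follows that $a_0(0)\ge F_*-\delta'-2\mu$.

For the opposite bound, take

$$W'=W+b+\sigma t,\qquad \mu b=-\sigma\ell-\frac{\mu'-\mu}{\mu'}(F_*+\delta').$$

Now $Y'\le W-1/\mu\le Y$ for $t\le-T$. On the event (14), the difference of the pulling forces is nonpositive. We get $\mu Z_0(0)\ge-\sigma\ell-F_*-\delta'$, and hence $a_0(0)\le F_*+\delta'+2\mu$. ∎

These lemmas first give the existence of $F_c$. Let $G'\le G$ be static kernels which, when given unit delays, satisfy the conditions on $Q',Q$ in Lemma 3. Take $W=\mu^Nt/2$ and apply Lemma 2, Lemma 3, and Lemma 2 again. The result is

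$$|F_s(G)-F_s(G')|\le3\mu^{1/5}. \tag{15}$$

Let $\bar J_\mu$ retain the shortest springs of $\bar J$, of total weight $1-\mu$, using a fraction of the last shell if necessary. By Eq. (3), its range is at most $(M/\mu)^{1/\gamma}$. Summing Eq. (15) over dyadic $\mu$ shows that $F_s(\bar J_\mu)$ converges. Its limit is $F_c$.

Any other symmetric $G\le\bar J$ of weight $1-\mu$ and range at most $\mu^{-2/\gamma}$ can be compared with $\bar J_\mu$ through $\min(G,\bar J_\mu)$. Therefore

$$|F_s(G)-F_c|\le C\mu^{1/5}. \tag{16}$$

Next, let $Q_\mu\le J$ be the analogous truncation in the variable $\max(|y|,s)$. These kernels increase as $\mu$ decreases, and their range and delays are at most $(M/\mu)^{1/\gamma}$.

**Proposition.** *Let $\epsilon$ be small, and suppose that at all times*

$$2\epsilon^{N+3}\le v_x\le\tfrac12\epsilon^N,\qquad |v_x-v_y|\le\epsilon^{N+4+2/\gamma}|x-y| . \tag{17}$$

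*Then, for every $\mu=2^{-k}\epsilon$ with $k\ge0$, the kernel $Q_\mu$ gives $|a_x(t)-F_c|\le C\epsilon^{1/5}$.*

*Proof.* At $\mu=\epsilon$, allow the wider interval of speeds $[\epsilon^{N+3},\epsilon^N]$. The Lipschitz bound in Eq. (17) ensures $Lv\ge0$. The claim then follows from Lemma 2 and Eq. (16).

Each use of Lemma 3 halves $\mu$, shortens the allowed interval by $\mu^{N+3}$ at both ends, and adds $2\mu^{1/5}$ to the error. The total shortening at each end is at most $\epsilon^{N+3}$. The total added error is $O(\epsilon^{1/5})$. ∎

## V. Removing the Tether

We now prove the theorem. Set

$$\epsilon=\eta^{-1/(N+2)},\qquad \kappa=\frac1{5(N+2)},\qquad \delta=C_0\epsilon^{1/5}=C_0\eta^{-\kappa},$$

where $C_0$ exceeds the constants in Eq. (16) and the Proposition by at least one. Take $C_1=3C_0$, so that $f\ge3\delta$.

If $\eta$ is bounded, Eq. (8) is trivial, since $u$ and $|V|$ are at most $F_0U$. We may therefore assume that $\epsilon$ is small and $t$ is large.

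Choose $\mu=2^{-k}\epsilon$ in $(t^{-\gamma}/2,\,t^{-\gamma}]$. Let $Q=Q_\mu$, whose range and delays are at most $\ell_0=(M/\mu)^{1/\gamma}\le Ct$. Put

$$B=\lceil\epsilon t\rceil,\qquad v_0=2\epsilon^{N+3},$$

so that $v_0\eta=2\epsilon$. For all integer times $s$, define two profiles,

$$\rho^\pm_x(s)=\frac1B\sum_{j=0}^{B-1}(V\pm3\delta U)_x(s\pm j)+v_0\max(s,-\ell_0)\pm\Big(v_0\ell_0+\frac\delta\mu\Big). \tag{18}$$

We have $\rho^+\ge\delta/\mu$ at all times, and $\rho^-\le-\delta/\mu$ for $s\le0$.

The term proportional to $v_0\max(s,-\ell_0)$ contributes to $\rho-J\rho$ an amount between zero and $v_0\langle\min(T_1,t+\ell_0)\rangle$. By Eq. (7) this is at most $C\epsilon\le\delta$. Thus, for $1\le s\le t$,

$$\rho^+-J\rho^+\ge f+2\delta,\qquad \rho^--J\rho^-\le f-2\delta. \tag{19}$$

Let $W^\pm$ be $\rho^\pm+F_c/\mu$, with $\max(s,-\ell_0)$ replaced by $s$. We check Eq. (17) for these trajectories.

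Any $B$ consecutive times contain on average at most $U(B)$ of the epochs $T_n$. Moreover $U(B)/B\le U(t)/(\epsilon t)=\epsilon^{N+1}$. By Eq. (6), the speeds of $W^\pm$ therefore lie between $v_0$ and $v_0+C\epsilon^{N+1}$. Their Lipschitz constant in $x$ is at most $\epsilon^{N+1}/\eta=\epsilon^{2N+3}$. So Eq. (17) holds.

Let $Y^\pm$ be the corresponding tethered solutions. For $s\ge1$, Eq. (9) reads

$$Y^\pm=S\big(F_c+\rho^\pm+Q(Y^\pm-\rho^\pm)\big). \tag{20}$$

Put $R_0=t^{2/\gamma}\ge\ell_0$. By the Proposition and Lemma 1, with probability at least $1-Ct^{-2}$,

$$|Y^\pm_x(s)-\rho^\pm_x(s)|\le\delta/\mu\qquad\text{for } |x|\le tR_0,\quad -\ell_0\le s\le t. \tag{21}$$

On this event we claim that

$$Y^-_x(s)\le u_x(s)\le Y^+_x(s)\qquad\text{for } 1\le s\le t,\quad |x|\le(t-s)R_0. \tag{22}$$

Assume the claim at earlier times, and divide the stress on $(x,s)$ into three parts.

1. For the part carried by $Q$, we have $Y^-\le u\le Y^+$. At positive times this is the induction hypothesis. At times in $[-\ell_0,0]$ it follows from $u=0$, Eq. (21), and the signs of $\rho^\pm$.
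2. The part of $J-Q$ with $|y|\le R_0$ has weight at most $\mu$. There $\rho^--\delta/\mu\le u\le\rho^++\delta/\mu$, by the induction hypothesis and Eq. (21), or directly at nonpositive times.
3. The part with $|y|>R_0$ has weight at most $M/t^2$. There $\rho^--Ct\le u\le\rho^++Ct$. Its contribution to the error is at most $C/t\le\delta$.

Adding these contributions gives

$$J\rho^-+Q(Y^--\rho^-)-2\delta\ \le\ Ju\ \le\ J\rho^++Q(Y^+-\rho^+)+2\delta .$$

By Eq. (19), the pulling force $F+Ju$ lies between the two pulling forces in Eq. (20). Also $Y^+\ge0$, so the maximum in Eq. (4) causes no difficulty. This proves Eq. (22).

Evaluating Eqs. (18), (21) and (22) at $(0,t)$, we find

$$|u_0(t)-V_0(t)|\le CU(B)+3\delta U(t)+v_0(t+\ell_0)+2\delta/\mu .$$

Here $v_0t=2\epsilon U(t)$, and $1/\mu\le2MU(t)$ by Eq. (7). This proves (i), since the choice of origin was arbitrary.

For a uniform force below $F_c+C_1\eta^{-\kappa}$, the solution lies between zero and the solution at that force. This proves (ii).

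For (iii), use the same upper comparison with

$$\mu=(\log t)^{-11},\qquad \delta=C_0\mu^{1/5},\qquad \rho^+\equiv\delta/\mu,\qquad W^+=\rho^++F_c/\mu .$$

The first inequality of Eq. (19) holds for large $t$, because $f<0$. Lemma 1 and Eq. (16) give Eq. (21), except with probability at most $t^C\exp[-(\log t)^{11/10}/96]$. Hence $u_0(t)\le2\delta/\mu$, and the Borel–Cantelli lemma completes the proof. ∎

## VI. Applications and Limitations

Now let the stresses travel at a speed $c$:

$$J(y,s)=\bar J(y)\,\mathbf 1_{s=\lceil|y|/c\rceil},\qquad \bar J(y)\sim A|y|^{-d-\alpha},\qquad 0<\alpha\le1 .$$

Equation (3) holds for any $\gamma<\alpha$. Let $\Omega$ be the area of the unit sphere in $\mathbb R^d$, with $\Omega=2$ for $d=1$.

### A. Cracks and faults

The delays have the tail ${\rm Prob}(T_1>t)\sim(A\Omega/\alpha)(ct)^{-\alpha}$. We use the standard renewal asymptotics [13,14]. For a regularly varying tail of index $-\alpha$, they state that $U(t)\,{\rm Prob}(T_1>t)\to\sin(\pi\alpha)/(\pi\alpha)$ if $\alpha<1$, and that $U(t)\sim t/\langle\min(T_1,t)\rangle$ if $\alpha=1$.

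The theorem and the Borel–Cantelli lemma now give, almost surely for $F>F_c$,

$$u_x(t)\sim(F-F_c)\times\begin{cases}\dfrac{\sin\pi\alpha}{\pi A\Omega}\,(ct)^\alpha, & \alpha<1,\\[2ex] \dfrac{ct}{A\Omega\log t}, & \alpha=1.\end{cases} \tag{23}$$

For a crack front, $d=\alpha=1$, this is $(F-F_c)\,ct/(2A\log t)$. For a fault, $d=2$ and $\alpha=1$, the denominator is $2\pi A\log t$. All dependence on the pins is contained in $F_c$.

The asymptotic velocity is thus zero at every force. The prediction $\beta=1$ cannot describe a steady velocity of the infinite system, but it holds exactly for the amplitude in Eq. (23).

The error in Eq. (8) is $O(\eta^{-\kappa\alpha}U)$. The linear law therefore persists as $F\downarrow F_c$, provided $F-F_c\gg\eta^{-\kappa\alpha}$.

### B. Interactions with a cutoff

For any kernel with finite mean delay $\bar\tau$, we have $U(t)/t\to1/\bar\tau$. Letting $t\to\infty$ in Eq. (8) gives, almost surely,

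$$\limsup_{t\to\infty}\left|\frac{u_x(t)}t-\frac{(F-F_c)_+}{\bar\tau}\right|\le\frac{C}{\bar\tau^{1+\kappa}} . \tag{24}$$

This is the mean field law (1), now valid in every dimension with a controlled error.

For example, cut off $\bar J$ at $|y|=R$ and normalize its weight to one. The constant $M$ stays bounded as $R\to\infty$. The critical force tends to that of the original kernel, by Eq. (16) applied to the common part $\bar J\,\mathbf 1_{|y|\le R}$. The mean delay is

$$\bar\tau_R\sim\frac{A\Omega}{c}\log R\quad(\alpha=1),\qquad \bar\tau_R\sim\frac{A\Omega}{c}\,\frac{R^{1-\alpha}}{1-\alpha}\quad(\alpha<1).$$

Every limiting velocity $\bar v_R$ therefore satisfies $\bar\tau_R\bar v_R\to(F-F_c)_+$, uniformly for bounded $F$. The rescaled velocity–force curve is exactly linear above threshold.

### C. Corrugations

Return to the kernel without cutoff, and take $F_x=F+b\cos(q\cdot x)$ with $F-|b|>F_c$. Then

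$$V_x(t)=(F-F_c)U(t)+b\cos(q\cdot x)\,U_q(t),\qquad U_q(t)=\sum_n\langle\cos(q\cdot X_n)\mathbf 1_{T_n<t}\rangle .$$

The associated measure $dU_q$ has Laplace transform $1/K(q,p)$, where

$$K(q,p)=1-\sum J(y,s)\cos(q\cdot y)\,e^{-ps}.$$

This is the response function of the critical toy model in Sec. V of [1]. Whenever $|bq|\le1/\eta$, Eq. (8) shows that it also governs the pinned manifold. Limits of $U_q$ follow from those of $K$ by the continuity theorem for Laplace transforms [13], applied to the positive measures $dU$ and $dU+dU_q$.

For $\alpha<1$, approximating the sum by an integral gives

$$t^\alpha K(k/t,P/t)\to A\int\frac{1-\cos(k\cdot y)\,e^{-P|y|/c}}{|y|^{d+\alpha}}\,d^dy .$$

Thus $u/t^\alpha$ has a deterministic limit in probability when lengths and times are both scaled by $t$. In this sense $z=1$ exactly.

For $\alpha=1$, put

$$D=A\int\frac{1-\cos y_1}{|y|^{d+1}}\,d^dy,\qquad \tau_q=\frac{A\Omega\log(1/|q|)}{cD|q|}.$$

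The static part of $K$ is asymptotic to $D|q|$. At $p=P/\tau_q$, springs shorter than $1/|q|$ add $p(A\Omega/c)\log(1/|q|)$ to leading order. Longer ones add only $O(p\log\log(1/|q|))$. Hence $K(q,P/\tau_q)\sim D|q|(1+P)$, and

$$U_q(\theta\tau_q)\sim\frac{1-e^{-\theta}}{D|q|}\qquad(q\to0).$$

For a crack front, $D=\pi A$, and the relaxation time is

$$\tau_q=\frac{2\log(1/|q|)}{\pi c|q|}.$$

It depends on neither the disorder nor the elastic amplitude.

### D. What remains open

The exponent $z$ just found describes macroscopic corrugations above threshold. We have not proved that it also governs the durations of individual avalanches at $F_c$. For a fixed kernel with finite mean delay, the error in Eq. (24) dominates sufficiently close to threshold, so the usual exponent $\beta$ is not determined here. Our value of $\kappa$ is also far from optimal.

Finally, positivity of $J$ was used in every comparison. True elastodynamic stresses overshoot, and their damping at $q=0$ is finite [9]. The logarithm in Eq. (23) is therefore a property of the monotonic model with travel time delays. Whether overshoots also reduce, at low speeds, to a dry friction with a shifted threshold is a natural next question.
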